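\documentclass[12pt]{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amsfonts,amsthm,amssymb}
\usepackage{hyperref}
\usepackage[shortlabels]{enumitem}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{conj}{Conjecture}
\theoremstyle{definition}
\newtheorem{remark}[thm]{Remark}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\Mod}{\mathrm{Mod}}
\newcommand{\End}{\mathrm{End}}
\newcommand{\Ad}{\operatorname{Ad}}
\newcommand{\Ch}{\mathrm{Ch}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\fm}{\mathfrak{m}}

\title[The AMU conjecture at composite levels]{The Andersen-Masbaum-Ueno conjecture for the third Johnson subgroup at a positive proportion of levels}
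\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
The Andersen-Masbaum-Ueno conjecture predicts that a pseudo-Anosov mapping class has infinite order in the $\mathrm{SO}(3)$-WRT representation $\rho_r$ at every large odd level $r.$ Detcherry established this at prime levels for the derived subgroup of the Johnson kernel. We prove it for the third Johnson subgroup at all large levels $r$ that have a prime power divisor of size at least $r^{1-\delta},$ for an explicit $\delta>0.$ These levels have positive density. The proof combines congruences between different levels with an estimate on gaps in the spectrum of $\rho_r(f).$
\end{abstract}

\maketitle

\section{Introduction}
\label{sec:intro}

Throughout, $\Sigma_{g,n}$ is a compact connected oriented surface of negative Euler characteristic, with genus $g$ and $n$ boundary circles. Its mapping class group $\Mod(\Sigma_{g,n})$ consists of the isotopy classes, relative to the boundary, of orientation-preserving homeomorphisms. By the work of Nielsen and Thurston, a suitable power of any mapping class $f$ preserves the pieces of a decomposition of the surface along curves, and is either trivial or pseudo-Anosov on the interior of each piece. If the second case occurs, $f$ is said to have a pseudo-Anosov part.

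For an odd integer $r\geq 3,$ called the level, and a coloring $c$ of the boundary circles by elements of $\{0,2,\ldots,r-3\},$ the $\mathrm{SO}_3$-Witten-Reshetikhin-Turaev TQFT \cite{BHMV} provides a projective representation
$$\rho_{r,c}:\Mod(\Sigma_{g,n})\longrightarrow \mathrm{PAut}(RT_r(\Sigma_{g,n},c))$$
over the cyclotomic field $\Q(\zeta_r).$ We write $\rho_r$ for the sum over all colorings. Mapping classes without a pseudo-Anosov part have finite order under every $\rho_r,$ and a strong converse is expected:

\begin{conj}[AMU conjecture \cite{AMU06}]
If $f\in\Mod(\Sigma_{g,n})$ has a pseudo-Anosov part, then $\rho_r(f)$ has infinite order for all but finitely many odd $r.$
\end{conj}

The four-holed sphere and the one-holed torus were treated in \cite{AMU06} and \cite{San12}, and families of braids in \cite{EJ16} and \cite{San17}. Examples on surfaces of higher genus with boundary were found by March\'e and Santharoubane \cite{MS21} among point-pushing maps, and by Detcherry and Kalfagianni \cite{DK19,DK22} among monodromies of fibered links.

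The work closest to ours is that of Detcherry \cite{Det26}. He showed that a non-trivial element of the derived subgroup of the Johnson kernel has infinite order under $\rho_p$ for every large \emph{prime} $p.$ His theorem includes closed surfaces, and it has since been used to settle a conjecture of Ivanov \cite{DK26}. The proof is a congruence modulo $(\zeta_p-1)^2.$ It gives no information once $r$ has two distinct prime factors, because $\zeta_r-1$ is then a unit. The purpose of this article is to reach such levels.

Let us fix our conventions on the Johnson filtration. Writing $\Gamma^k$ for the lower central series, $J_k(\Sigma_{g,1})$ is the kernel of the action of $\Mod(\Sigma_{g,1})$ on $\pi_1(\Sigma_{g,1})/\Gamma^{k+1}\pi_1(\Sigma_{g,1}).$ We let $J_k(\Sigma_{g,0})$ be its image in $\Mod(\Sigma_{g,0}).$ Attaching a one-holed torus to every boundary circle and extending by the identity gives an injective morphism
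$$\Mod(\Sigma_{g,n})\longrightarrow \Mod(\Sigma_{g+n,0}),\qquad f\longmapsto \hat f.$$
It sends $J_k$ into $J_k$ when $n\leq 1,$ and for $n\geq 2$ we define $J_k(\Sigma_{g,n})$ as the preimage of $J_k(\Sigma_{g+n,0}).$ In all cases $J_2$ contains the Dehn twists along separating curves, and $[J_2,J_2]\subset J_4.$

For $r\geq 3,$ let $s(r)$ be the quotient of $r$ by its largest prime power divisor. Our main result is:

\begin{thm}
\label{thm:main}
Let $k\geq 3,$ let $f\in J_k(\Sigma_{g,n})$ be non-trivial, and let
$$0<\delta<\frac{k-2}{12(g+n-1)}.$$
Then $\rho_r(f)$ has infinite order for every sufficiently large odd $r$ such that $s(r)\leq r^{\delta}.$
\end{thm}

For $\delta\leq 1/2,$ Mertens' theorem shows that the levels with $s(r)\leq r^\delta$ have density $-\log(1-\delta)$ among odd integers. Taking $k=4,$ we obtain the following strengthening of \cite[Theorem 1.1]{Det26}.

\begin{cor}
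\label{cor:main}
Assume that some power of $f\in\Mod(\Sigma_{g,n})$ is a non-trivial element of $[J_2(\Sigma_{g,n}),J_2(\Sigma_{g,n})].$ Then the set of levels $r$ at which $\rho_r(f)$ has infinite order has lower density greater than $\frac{1}{6(g+n-1)}$ among odd integers. For each odd $s\geq 1,$ it contains all but finitely many of the integers $sp^a,$ where $p$ is an odd prime and $a\geq 1.$
\end{cor}

\begin{remark}
\label{rk:limits}
The restriction on $r$ in Theorem \ref{thm:main} weakens as $k$ grows, and it disappears for $k\geq 12(g+n)-9.$ For smaller $k$ the theorem falls short of the full conjecture. For instance, when $k=3$ or $4$ we cannot treat products of two primes of the same size.
\end{remark}

The same methods give two results on larger classes of mapping classes. The first extends to prime powers the dichotomy proved at prime levels in \cite{Det26}.

\begin{thm}
\label{thm:main2}
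Let $f\in J_2(\Sigma_{g,n})$ be non-trivial. If $r$ is an odd prime power, the order of $\rho_r(f)$ is infinite or divides $r.$ For any $\varepsilon>0,$ this order is at least $r^{1-\varepsilon}$ once $r$ is large.
\end{thm}

The second applies in particular to the whole Torelli group. It shows that a computation at one level is enough to obtain infinitely many levels.

\begin{thm}
\label{thm:main3}
Let $f\in\Mod(\Sigma_{g,n})$ be such that all eigenvalues of $f$ on $H_1(\Sigma_{g,n})$ are roots of unity. If $\rho_s(f)$ has infinite order for one odd $s\geq 3,$ then $\rho_{sp^a}(f)$ has infinite order for all large primes $p$ and all $a\geq 1.$
\end{thm}

We will study the operator $\Ad\rho_r(f)$ of conjugation by $\rho_r(f),$ whose eigenvalues are the ratios of eigenvalues of $\rho_r(f).$ As in \cite{Det26}, we start from a number-theoretic criterion, proved in Section \ref{sec:criterion}. Ours has a $p$-adic and an archimedean hypothesis. The first is verified in Section \ref{sec:congruences}: for $r=sp^a,$ the spectrum at level $r$ is controlled $p$-adically by an algebra whose dimension is polynomial in $s$ and bounded independently of $p^a.$ The second is verified in Section \ref{sec:gaps}: for $f\in J_k,$ some eigenvalue other than $1$ lies within $r^{-k/2+\varepsilon}$ of $1.$ The theorems are deduced in Section \ref{sec:proofs}.

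\section{A criterion for elements of $GL_d(\Q(\zeta_r))$ to have infinite order}
\label{sec:criterion}

In this section and the next, $r=sp^a$ is odd, $p$ is a prime not dividing $s,$ and $a\geq 1.$ We factor $\zeta_r=\zeta_s\zeta_{p^a}.$ We fix an embedding $\overline{\Q}\subset\overline{\Q}_p,$ and normalize the valuation $v$ of $\overline{\Q}_p$ by $v(\zeta_{p^a}-1)=1.$

\begin{prop}
\label{prop:criterion}
For every $\varepsilon>0$ there is $c_\varepsilon>0,$ depending only on $\varepsilon,$ with the following property. Let $M\in GL_d(\Q(\zeta_r)),$ and let $\omega_1,\ldots,\omega_D$ be roots of unity of order prime to $p,$ not necessarily distinct, such that
\begin{equation}
\label{eq:padic}
\sum_{i=1}^D v(\mu-\omega_i)\geq \frac12\quad\text{for every eigenvalue $\mu$ of $M.$}
\end{equation}
If, in some complex embedding, an eigenvalue $\mu$ of $M$ satisfies
$$0<|\mu-1|<c_\varepsilon (rD)^{-1-\varepsilon},$$
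then $M$ has infinite order.
\end{prop}

The point is that the bound does not involve $d.$ This comes from the following lemma.

\begin{lem}
\label{lem:degree}
Under hypothesis \eqref{eq:padic}, an eigenvalue of $M$ which is a root of unity has degree at most $2D$ over $\Q(\zeta_r).$
\end{lem}

\begin{proof}
Write any root of unity as $\mu=\mu'\mu'',$ where $\mu'$ has order prime to $p$ and $\mu''$ has order $p^b.$ If $\omega$ has order prime to $p,$ then $v(\mu-\omega)=0$ unless $\mu'=\omega.$ If $\mu'=\omega$ and $b\geq1,$ then $v(\mu-\omega)=p^{a-b}.$

Let $E$ be the set of conjugates over $\Q(\zeta_r)$ of the given eigenvalue. Its elements are eigenvalues of $M,$ and they all have the same exponent $b.$

Suppose $b\leq a.$ Then $\mu''\in\Q(\zeta_r)$ is the same for all $\mu\in E,$ so $\mu\mapsto\mu'$ is injective on $E.$ By \eqref{eq:padic} it takes values among the $\omega_i,$ so $|E|\leq D.$

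Suppose $b>a.$ Then $(\mu'')^{p^{b-a}}\in\Q(\zeta_r)$ is the same for all $\mu\in E.$ Hence at most $p^{b-a}$ elements of $E$ satisfy $\mu'=\omega_i,$ and $\sum_{\mu\in E}v(\mu-\omega_i)\leq 1$ for each $i.$ Summing \eqref{eq:padic} over $E$ gives $|E|/2\leq D.$
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:criterion}]
Suppose that $M$ has finite order, and let $\mu\neq1$ be an eigenvalue. Let $m$ be the least common multiple of $r$ and the order of $\mu.$ By Lemma \ref{lem:degree}, Euler's function satisfies $\varphi(m)\leq 2D\varphi(r)\leq 2Dr.$ It is classical that $m\leq C_\varepsilon\varphi(m)^{1+\varepsilon}$ for a constant $C_\varepsilon.$ Thus in every complex embedding
$$|\mu-1|\geq 2\sin(\pi/m)\geq 4/m\geq 4C_\varepsilon^{-1}(2Dr)^{-1-\varepsilon}.$$
\end{proof}

\section{The Chebyshev homomorphism and congruences between levels}
\label{sec:congruences}

Let $\Sigma$ be a closed surface of genus $g\geq 2.$ This section is devoted to the following statement.

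\begin{prop}
\label{prop:congruence}
There is a constant $C_g$ such that, for every $f\in\Mod(\Sigma)$ and every $r=sp^a$ as above, there are roots of unity $\omega_1,\ldots,\omega_D$ of order prime to $p,$ with $D\leq C_gs^{6g-6},$ satisfying the following.
\begin{enumerate}[(i)]
\item If $f$ is unipotent on $H_1(\Sigma),$ then every eigenvalue $\mu$ of $\Ad\rho_r(f)$ satisfies $v(\mu-\omega_i)>0$ for some $i.$
\item If $f\in J_2(\Sigma),$ then $M=\Ad\rho_r(f)$ satisfies \eqref{eq:padic}.
\end{enumerate}
When $s=1,$ one has $D=1$ and $\omega_1=1.$
\end{prop}

Let $K(\Sigma)$ be the Kauffman bracket skein algebra over $\Z[A^{\pm1}].$ It is a free module on the multicurves without contractible components. We view $\Sigma$ as the boundary of a standard handlebody $H\subset S^3,$ and write $\langle b\rangle\in\Z[A^{\pm1}]$ for the Kauffman bracket in $S^3$ of $b\in K(\Sigma).$

The space $RT_r(\Sigma)$ is a quotient of the skein module of $H$ at $A=-\zeta_r,$ and $K(\Sigma)$ acts on it by the curve operators $T_r(b).$ We need the following standard facts from \cite{BHMV}.
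\begin{enumerate}[(T1)]
\item One has $T_r(f(b))=\rho_r(f)T_r(b)\rho_r(f)^{-1}.$
\item For a simple closed curve $\gamma,$ the eigenvalues of $T_r(\gamma)$ have the form $-A^{2j}-A^{-2j}$ with $j\in\Z.$
\item The operators $T_r(b)$ span $\End(RT_r(\Sigma)).$
\item One has $T_r(b)=0$ if and only if $\langle b''bb'\rangle$ vanishes at the given value of $A$ for all multicurves $b',b''.$
\end{enumerate}
For (T3), the curves of a pants decomposition bounding discs in $H$ have simple joint spectrum, so the span contains the orthogonal projector onto the empty skein. This vector is cyclic and the span is stable under adjoints, so it contains all operators of rank one. Then (T4) follows, since the bracket in $S^3$ is a non-zero linear form on $RT_r(\Sigma).$ Both facts persist after extending scalars.

Let $\cC=K(\Sigma)/(A+1).$ This ring is commutative, and the class of a link in it depends only on its homotopy class. Let $\fm$ be the kernel of the ring morphism $\cC\to\Z$ sending every knot to $-2.$ Let $\cA_s$ be the skein algebra over $\Z[\zeta_s]$ at $A=-\zeta_s,$ and let $\Ch_s$ be the polynomial with $\Ch_s(x+x^{-1})=x^s+x^{-s}.$

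\begin{thm}[Bonahon-Wong \cite{BW16}]
\label{thm:BW}
For odd $s,$ there is a ring morphism $\Phi$ from $\cC$ to the center of $\cA_s$ which sends each simple closed curve $\gamma$ to $\Ch_s(\gamma).$
\end{thm}

This is stated over $\mathbb{C}$ in \cite{BW16}, and it holds over $\Z[\zeta_s]$ because skein algebras are free modules. Clearly $\Phi$ is $\Mod(\Sigma)$-equivariant.

Let $\cO$ be the valuation ring of $\overline{\Q}_p$ and $\F$ its residue field. The group $\Mod(\Sigma)$ acts on the $\F$-algebra
$$Q=\big(\cA_s/\Phi(\fm)\cA_s\big)\otimes_{\Z[\zeta_s]}\F.$$
We bound its dimension by the leading term argument of \cite{AF17} and \cite{FKL19}.

\begin{lem}
\label{lem:dimQ}
The ring $\cC$ is generated by finitely many simple closed curves $\alpha_1,\ldots,\alpha_L,$ and $\dim_\F Q\leq C_gs^{6g-6}.$
\end{lem}

\begin{proof}
Remove a point from $\Sigma$ and fix an ideal triangulation. Normal coordinates identify the multicurves $\gamma_u$ of the punctured surface with the elements $u$ of a finitely generated submonoid of $\Z_{\geq0}^{6g-3}.$ Call $|u|,$ the sum of the coordinates, the weight of $\gamma_u.$ By \cite[Section 3]{AF17}, in the skein algebra of the punctured surface, $\gamma_u\gamma_{u'}$ is a power of $A$ times $\gamma_{u+u'},$ plus terms of smaller weight. Let $u_1,\ldots,u_N$ generate the monoid. By induction on the weight, the components of the $\gamma_{u_i}$ generate this skein algebra. It surjects onto $K(\Sigma),$ which proves the first claim.

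If $|u|>s\sum_i|u_i|,$ then $u=su_i+u'$ for some $i$ and some $u'$ in the monoid. Let $\beta$ be the product of the $\Ch_s(\alpha)$ over the components $\alpha$ of $\gamma_{u_i}.$ Then $\beta\gamma_{u'}$ is a power of $A$ times $\gamma_u,$ plus terms of smaller weight, and $\beta$ maps to a scalar in $Q.$ By induction, $Q$ is spanned by the $\gamma_u$ with $|u|\leq s\sum_i|u_i|.$

In $\Sigma,$ these are scalar multiples of multicurves of length $O(s)$ for a fixed hyperbolic metric. Dehn-Thurston coordinates show that there are $O(s^{6g-6})$ such multicurves; see for instance \cite{Mir08}.
\end{proof}

Next we describe the action on $\fm/\fm^2.$ The computation is a variant of one by March\'e and Wolff \cite{MW20}.

\begin{lem}
\label{lem:cotangent}
If $f$ is unipotent on $H_1(\Sigma),$ then it is unipotent on $(\fm/\fm^2)\otimes\F.$ If $f\in J_2(\Sigma),$ then $4(f(\gamma)-\gamma)\in\fm^2$ for every curve $\gamma.$
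\end{lem}

\begin{proof}
Let $\Pi=\pi_1(\Sigma_{g,1})$ and let $I\subset\Z[\Pi]$ be the augmentation ideal. Let $\tau:\Z[\Pi]\to\cC$ be the linear map sending a loop to minus its class. The skein relation reads $\tau(u)\tau(w)=\tau(uw)+\tau(uw^{-1})$ for $u,w\in\Pi.$ Moreover $\tau(1)=2,$ and $\tau$ maps $I$ onto $\fm/\fm^2.$

Put $n_w=w+w^{-1}-2\in I^2,$ and let $N$ be the two-sided ideal generated by the $n_w.$ For $z,z'\in\Z[\Pi]$ we have $\tau(zn_wz')=(\tau(w)-2)\tau(z'z).$ Hence $\tau(NI)\subset\fm^2.$

Let $X=u-1,$ $Y=u'-1$ and $Z=u''-1$ with $u,u',u''\in\Pi,$ and work modulo $N.$ Then $u^{-1}=1-X,$ and the relation $n_{uu'}=0$ becomes $XY+YX=0.$ Applying this to $uu'-1=X+Y+XY$ and $Z$ gives $0=XYZ+ZXY=2XYZ.$ Therefore $2I^3\subset N$ and
$$2\tau(I^4)\subset\fm^2.$$

Lift $f$ to $\Mod(\Sigma_{g,1}).$ Since $p$ is odd, $(\fm/\fm^2)\otimes\F$ is an equivariant quotient of $(I/I^4)\otimes\F,$ which gives the first claim. If the lift is in $J_2,$ then $(f-1)I\subset I^3,$ hence $(f-1)I^2\subset I^4.$ As $\tau(n_w)=2\tau(w)-4,$ the second claim follows.
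\end{proof}

The lattice $\cB$ in the next proof is inspired by the integral bases of Gilmer and Masbaum \cite{GM07}, which involve dividing the elements $2+\gamma$ by $\zeta_p-1.$

\begin{proof}[Proof of Proposition \ref{prop:congruence}]
Let $D=\dim Q,$ and let $\omega_1,\ldots,\omega_D\in\cO$ be the Teichm\"uller lifts of the eigenvalues of $f$ on $Q,$ repeated with multiplicity. The bound on $D$ is Lemma \ref{lem:dimQ}. If $s=1,$ then $Q=\F.$

Let $\cA$ be the skein algebra over $\cO$ at $A=-\zeta_r,$ and let $\cB_0=T_r(\cA).$ This is a lattice in $E=\End(RT_r(\Sigma))\otimes\overline{\Q}_p,$ that is, a free $\cO$-module spanned by a basis of $E.$ Indeed, by (T2), multicurve operators have traces in $\Z[\zeta_r],$ hence so do all elements of the ring $T_r(K(\Sigma)).$ This ring contains a basis by (T3), so it lies in the $\Z[\zeta_r]$-span of the dual basis for the trace form. It is therefore a finitely generated module, and so is $\cB_0.$ Finally, a finitely generated torsion-free module over a valuation ring is free. By (T1), $f$ acts on $\cB_0\subset E$ as $\Ad\rho_r(f).$

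Choose $\varpi\in\cO$ with $\varpi^2=\zeta_{p^a}-1,$ so that $v(\varpi)=1/2.$ Since $\zeta_r\equiv\zeta_s$ modulo $\varpi^2,$ we have
$$\cA/\varpi^2\cA=\cA_s\otimes\cO/\varpi^2.$$
Set $x_i=2+\Ch_s(\alpha_i)\in\cA.$ The elements $2+\alpha_i$ generate $\fm,$ and $x_i$ reduces to $\Phi(2+\alpha_i).$ By Theorem \ref{thm:BW},
\begin{equation}
\label{eq:central}
[x_i,\cA]\subset\varpi^2\cA.
\end{equation}
By (T2), the eigenvalues of $T_r(x_i)$ have the form $(1-\eta)(1-\eta^{-1})$ with $\eta^{p^a}=1.$ They are therefore divisible by $\varpi^4.$

(i) In $\cB_0\otimes\F$ the $x_i$ are central, and they are nilpotent by the Cayley-Hamilton theorem. Filter $\cB_0\otimes\F$ by the powers of the ideal they generate. The associated graded algebra is an equivariant quotient of $Q\otimes\mathrm{Sym}((\fm/\fm^2)\otimes\F).$ By Lemma \ref{lem:cotangent}, every eigenvalue of $f$ on $\cB_0\otimes\F$ is thus an eigenvalue of $f$ on $Q.$

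(ii) Let $y_i=\varpi^{-1}T_r(x_i),$ and let $\cB\subset E$ be the algebra generated by $\cB_0$ and the $y_i.$ By \eqref{eq:central},
$$[y_i,\cB_0]\subset\varpi\cB_0\quad\text{and}\quad[y_i,y_j]\in\cB_0.$$
Reordering products, we see that $\cB$ is the sum of the modules $\cB_0y_1^{e_1}\cdots y_L^{e_L}.$ Each $y_i$ has its characteristic polynomial in $\cO[X],$ so bounded exponents suffice. Thus $\cB$ is also a lattice.

By Lemma \ref{lem:cotangent}, and since $4$ is a unit of $\cO,$
$$f(x_i)-x_i\in\sum_{j,l}\cA x_jx_l+\varpi^2\cA.$$
Dividing by $\varpi$ gives $f(y_i)-y_i\in\varpi\cB.$ So $f$ acts on the algebra $\cB/\varpi\cB$ and fixes the $y_i$ there.

As $\varpi$ divides $p,$ Teichm\"uller lifts make $\cO/\varpi$ an $\F$-algebra. The map $\cA\to\cB/\varpi\cB$ kills $\varpi$ and the $x_i,$ so it factors through $Q\otimes_\F\cO/\varpi.$ By the Cayley-Hamilton theorem for $Q,$ the operator $\prod_i(f-\omega_i)$ kills the image of $\cB_0$ in $\cB/\varpi\cB.$ It commutes with right multiplication by the $y_i,$ so it kills all of $\cB/\varpi\cB.$

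Now let $\mu$ be an eigenvalue of $f$ on $E,$ and scale an eigenvector so that it is a primitive vector of $\cB.$ Applying $\prod_i(f-\omega_i)$ to it shows that $\varpi$ divides $\prod_i(\mu-\omega_i).$ This is \eqref{eq:padic}.
\end{proof}

\section{The Johnson filtration and small gaps in the spectrum}
\label{sec:gaps}

We keep a closed surface $\Sigma$ of genus $g\geq2,$ but make no assumption on the factorization of $r.$

\begin{prop}
\label{prop:gap}
Let $k\geq2,$ let $f\in J_k(\Sigma)$ be non-trivial, and let $\varepsilon>0.$ For every large odd $r,$ in a suitable complex embedding, $\Ad\rho_r(f)$ has an eigenvalue $\mu$ with
$$0<|\mu-1|\leq r^{-k/2+\varepsilon}.$$
\end{prop}

We work with the $\mathrm{SU}_2$ theory at $A=-e^{i\pi/2r},$ and call $V_r$ the space it assigns to $\Sigma.$ It is a Hilbert space of dimension at most $r^{3g-3},$ and (T1)--(T4) hold for it. We let $U=U_r$ be a unitary operator representing $f.$

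For odd $r,$ by \cite[Theorem 1.5]{BHMV}, $V_r$ is the tensor product of $RT_r(\Sigma),$ in a suitable embedding, with a representation $V_2'(\Sigma)$ on which separating twists act by scalars. These twists generate $J_2(\Sigma)$ (\cite{Joh85}, and \cite{Pow78} in genus two). So $\Ad U$ and $\Ad\rho_r(f)$ have the same eigenvalues, and it suffices to study $U.$ Below, constants never depend on $r.$

Write $\Sigma=S\cup\Delta_0,$ where $\Delta_0$ is a disc and $S\simeq\Sigma_{g,1}.$ Choose a slightly larger disc $\Delta,$ and points $z\in\Delta\setminus\Delta_0$ and $z'\in\Delta\setminus S,$ both interior to $\Delta.$ We represent $f$ by a diffeomorphism which is the identity on $\Delta$ and whose class in $\Mod(S)$ belongs to $J_k(S).$

Let $a_1,b_1,\ldots,a_g,b_g$ be the standard longitudes and meridians of $H,$ chosen away from $\Delta.$ We also denote them by $\gamma_1,\ldots,\gamma_{2g}.$ They are freely homotopic to free generators $w_1,\ldots,w_{2g}$ of $\Pi=\pi_1(S,z).$

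Let $\cK$ be the skein algebra, over $\Z[A^{\pm1}],$ of framed tangles in $S\times[0,1]$ with boundary $\{z\}\times\{0,1\}.$ A multicurve disjoint from $\Delta$ defines an element of $\cK$ by adding a vertical strand. Put $h=A+1.$ Let $\fa$ be the kernel of the ring morphism $\cK\to\Z$ which sends $A$ to $-1,$ and a tangle with $l$ closed components to $(-2)^l.$ We set
$$F^j=\sum_{l\geq0}h^l\fa^{j-2l},\qquad\text{where }\fa^i=\cK\text{ for }i\leq0.$$
This filtration is multiplicative and invariant under $f.$ Filtrations of this kind were introduced by Tsuji \cite{Tsu18}.

Fix a nowhere vanishing vector field $\xi$ on $S.$ Sending a loop to its graph, framed by $\xi,$ defines a morphism $P:\Pi\to\cK^\times.$ Let $X_i=P(w_i)-1.$

\begin{lem}
\label{lem:filtration}
The following hold.
\begin{enumerate}[(i)]
\item $\fa=h\cK+\sum_i\cK X_i.$
\item $2+\gamma_i\equiv(P(w_i)^{-1}-1)X_i$ modulo $h\cK.$ In particular $2+\gamma_i\in F^2.$
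\item $[\gamma_i,\cK]\subset h\fa.$
\item $(f-1)F^j\subset F^{j+k}$ for all $j\geq0.$
\end{enumerate}
\end{lem}

\begin{proof}
Modulo $h,$ changes of crossings and of framings have no effect. The skein relation then shows that a closed component freely homotopic to $w$ equals $-P(w)-P(w)^{-1}$ modulo $h.$ This gives (ii). It also gives
\begin{equation}
\label{eq:generation}
\cK=P(\Z[\Pi])+h\cK,
\end{equation}
which implies (i).

For (iii), move $\gamma_i$ from the top to the bottom of a tangle one crossing at a time. Each step contributes $\pm(A-A^{-1})(L_0-L_\infty),$ where $L_0$ and $L_\infty$ are the two smoothings. The crossing involves two different components, so $L_0$ and $L_\infty$ have equally many components, and $L_0-L_\infty\in\fa.$

For (iv), the obstruction to a homotopy between $f_*\xi$ and $\xi$ relative to $z$ is the Chillingworth class of $f.$ It factors through the first Johnson homomorphism \cite[Theorem 2]{Joh80}, so it vanishes. Hence $f(P(w))=P(f(w)).$ Since $f(w)w^{-1}\in\Gamma^{k+1}\Pi,$ we get $(f-1)P(w)\in\fa^{k+1}.$ Iterating \eqref{eq:generation} $k+1$ times gives $(f-1)\cK\subset F^{k+1}.$ Finally, for $c_1,\ldots,c_j\in\fa,$
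$$(f-1)(c_1\cdots c_j)=\sum_i f(c_1\cdots c_{i-1})\,(f(c_i)-c_i)\,c_{i+1}\cdots c_j\in F^{j+k}.$$
As $f$ fixes $h,$ this proves (iv).
\end{proof}

Let $W_r$ be the space of $\Sigma$ with the points $z$ and $z'$ colored by $1.$ The algebra $\cK$ acts on $W_r,$ and we use the same letter for a skein and its operator. Inserting an arc from $z$ to $z'$ in $\Delta$ embeds $V_r$ in $W_r,$ isometrically up to a scalar. The embedding commutes with $U$ and with multicurves disjoint from $\Delta.$

At our value of $A,$ the Hermitian forms of \cite[Theorem 4.11]{BHMV} are definite for any number of marked points. Braids act unitarily, while cups and caps have norm at most $\sqrt2.$ Every tangle is a composition of these, so each $b\in\cK$ has bounded norm as $r$ varies. Its adjoint is its mirror image $b^*,$ and $\fa^*=\fa.$ A simple closed curve is self-adjoint with spectrum in $[-2,2].$ Hence
$$\Lambda=\frac1r+\sum_{i=1}^{2g}(2+\gamma_i)\quad\text{satisfies}\quad \frac1r\leq\Lambda\leq 8g+1.$$

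We use $\Lambda$ in the way the harmonic oscillator is used in semiclassical analysis. For $j\in\Z,$ let $\cS^j$ be the space of families $B=(B_r)$ of operators on $W_r$ such that
\begin{equation}
\label{eq:symbol}
\sup_r\|\Lambda^tB\Lambda^{-t-j/2}\|<\infty
\end{equation}
for every $t\in\R.$ Then $\cS^j\cS^l\subset\cS^{j+l}$ and $\cS^{j+1}\subset\cS^j.$ Since $|h|\leq 2/r,$ both $1/r$ and $h$ lie in $\cS^2.$ By the three lines theorem, the set of $t$ for which \eqref{eq:symbol} holds is an interval.

\begin{lem}
\label{lem:symbols}
One has $F^j\subset\cS^j$ for all $j\geq0,$ and $U^{\pm1}\in\cS^0.$
\end{lem}

\begin{proof}
For the first claim it is enough to show that $b\in\cS^j$ in two cases: $b\in\cK$ and $j=0,$ or $b\in\fa$ and $j=1.$

Take first $t=0.$ The case $j=0$ was noted above. Since $P(w_i)$ is unitary, Lemma \ref{lem:filtration}(ii) gives, for $\psi\in W_r,$
$$\|X_i\psi\|^2\leq\langle(2+\gamma_i)\psi,\psi\rangle+\frac Cr\|\psi\|^2\leq C'\|\Lambda^{1/2}\psi\|^2.$$
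With Lemma \ref{lem:filtration}(i), this settles the case $j=1.$

Now let $t$ be a positive integer. By Lemma \ref{lem:filtration}(iii), the $i$-fold commutator of $\Lambda$ with $b$ is $h^ic_i,$ where $c_0=b$ and $c_i\in\fa$ for $i\geq1.$ Therefore
$$\Lambda^tb\Lambda^{-t-j/2}=\sum_{i=0}^t\binom ti\,(c_i\Lambda^{-j/2})(h\Lambda^{-1})^i$$
is bounded. The adjoint of this estimate for $b^*$ is \eqref{eq:symbol} for $b$ at the parameter $-t-j/2.$ By interpolation, \eqref{eq:symbol} holds for all real $t.$

Finally, $U^{\mp1}\Lambda U^{\pm1}\in\frac1r+F^2\subset\cS^2.$ So for positive integers $t,$
$$\|\Lambda^tU^{\pm1}\Lambda^{-t}\|=\|(U^{\mp1}\Lambda U^{\pm1})^t\Lambda^{-t}\|$$
is bounded. We conclude again by taking adjoints and interpolating.
\end{proof}

Let $\partial B=UBU^{-1}-B.$

\begin{lem}
\label{lem:differences}
For every $b\in\cK$ and every $m\geq1,$ the norm of $\partial^{2m}(b\Lambda^{-mk})$ is bounded independently of $r.$
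\end{lem}

\begin{proof}
Let $\cS^j_l$ be the space of families $B$ such that $\partial^iB\in\cS^{j+ik}$ for $0\leq i\leq l.$ It is stable under conjugation by $U,$ by Lemma \ref{lem:symbols}. The identity
$$\partial(BB')=(\partial B)B'+(UBU^{-1})\,\partial B'$$
shows, by induction on $l,$ that $\cS^j_l\cS^{j'}_l\subset\cS^{j+j'}_l.$ By Lemmas \ref{lem:filtration} and \ref{lem:symbols}, we have $b\in\cS^0_l$ and $\partial\Lambda\in\cS^{k+2}_l$ for all $l.$

Clearly $\Lambda^{-1}\in\cS^{-2}_0.$ If $\Lambda^{-1}\in\cS^{-2}_l,$ then
$$\partial(\Lambda^{-1})=-(U\Lambda^{-1}U^{-1})(\partial\Lambda)\Lambda^{-1}\in\cS^{k-2}_l,$$
so $\Lambda^{-1}\in\cS^{-2}_{l+1}.$ It follows that $b\Lambda^{-mk}\in\cS^{-2mk}_{2m},$ and thus $\partial^{2m}(b\Lambda^{-mk})\in\cS^0.$
\end{proof}

We also need vectors on which $\Lambda$ is small and which still detect $f.$ Here we use asymptotic faithfulness \cite{And06,FWW02}: a non-central element of $\Mod(\Sigma)$ acts on some $V_{r_0}$ by a non-scalar operator.

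\begin{lem}
\label{lem:vectors}
There are a simple closed curve $\gamma$ disjoint from $\Delta,$ a constant $C_0,$ and vectors $\psi_r\in V_r$ such that, for large $r,$
$$\|(f(\gamma)-\gamma)\psi_r\|\geq r^{-C_0},$$
and $\|\Lambda^l\psi_r\|=O(r^{g-l})$ for each fixed integer $l\geq0.$
\end{lem}

\begin{proof}
Let $\emptyset\in V_r$ be the empty skein in $H,$ and scale the inner product so that it has norm $1.$ Define polynomials by $u_0=0,$ $u_1=1$ and $xu_j=-u_{j+1}-u_{j-1}.$ For $\mathbf j\in\{1,\ldots,r-1\}^g,$ put
$$u_{\mathbf j}=u_{j_1}(a_1)\cdots u_{j_g}(a_g)\,\emptyset.$$
Consider the orthogonal basis of $V_r$ given by the colorings of a planar spine of $H$ made of $g$ loops attached to a tree. Up to sign, the $u_{\mathbf j}$ are the basis vectors in which the tree is colored by $0.$ They have norm $1,$ and $b_iu_{\mathbf j}=-2\cos(\pi j_i/r)u_{\mathbf j}.$

The bracket in $S^3$ vanishes on the other basis vectors. On $u_{\mathbf j}$ it takes the value $\prod_i[j_i],$ where $[j]=\sin(\pi j/r)/\sin(\pi/r).$ Let $\chi$ be a smooth, real, even, compactly supported function equal to $1$ near $0,$ and set
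$$\Omega_r=\sum_{\mathbf j}\Big(\prod_{i=1}^g[j_i]\,\chi(j_i/\sqrt r)\Big)u_{\mathbf j}.$$
For a fixed $b\in K(\Sigma),$ the vector $b\,\emptyset$ involves only colors bounded independently of $r.$ Hence, for large $r,$
\begin{equation}
\label{eq:bracket}
\langle b\,\emptyset,\Omega_r\rangle=\langle b\rangle\big|_{A=-e^{i\pi/2r}}.
\end{equation}

We claim that $\|\Lambda^l\Omega_r\|=O(r^{g-l}).$ Call a family of sequences \emph{tame} if it has the form $j\mapsto\sqrt r\,\phi_r(j/\sqrt r),$ where the $\phi_r$ are smooth odd functions, supported in a fixed compact set, with each derivative bounded uniformly in $r.$ Such sequences have $\ell^2$-norm $O(r^{3/4}),$ and $[j]\chi(j/\sqrt r)$ is tame. On the $i$-th factor, $r(2+b_i)$ multiplies $\phi_r(t)$ by $r(2-2\cos(\pi t/\sqrt r)),$ while $r(2+a_i)$ replaces it with
$$r\big(2\phi_r(t)-\phi_r(t+r^{-1/2})-\phi_r(t-r^{-1/2})\big).$$
Oddness accounts for the boundary condition at $j=0.$ Both operations preserve tameness, and the claim follows.

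A non-trivial element of the Torelli group is not central. By asymptotic faithfulness, (T1) and (T3), there is a simple closed curve $\gamma$ such that $b=f(\gamma)-\gamma$ acts non-trivially on some $V_{r_0}.$ By (T4), there are multicurves $b',b''$ such that the Laurent polynomial $\langle b''bb'\rangle$ is non-zero. All these curves can be chosen away from $\Delta.$ The polynomial vanishes to finite order at $A=-1,$ so its modulus at $-e^{i\pi/2r}$ is at least $r^{-C}$ for some $C$ and all large $r.$

Put $\psi_r=b''\Omega_r.$ By \eqref{eq:bracket} and self-adjointness,
$$r^{-C}\leq|\langle b'\emptyset,b\psi_r\rangle|\leq C'\|b\psi_r\|.$$
The bound on $\Lambda^l\psi_r$ follows from the claim, since $b''\in\cS^0.$
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:gap}]
We restrict all operators to $V_r.$ Let $\gamma$ and $\psi_r$ be as in Lemma \ref{lem:vectors}, which shows in particular that $U$ is not scalar for large $r.$ Let $\theta_r\leq2$ be the minimum of $|\mu-1|$ over the eigenvalues $\mu\neq1$ of $\Ad U$ on $\End(V_r).$

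Fix $m\geq1,$ and let $B$ be $\Lambda^{-mk}$ or $\gamma\Lambda^{-mk}.$ The operator $\Ad U$ is unitary for the Hilbert-Schmidt norm. Using Lemma \ref{lem:differences} and $\dim V_r\leq r^{3g-3},$ we get
$$\|\partial B\|\leq\|\partial B\|_{HS}\leq\theta_r^{1-2m}\|\partial^{2m}B\|_{HS}\leq C_m\theta_r^{-2m}r^{2g}.$$
On the other hand,
$$(f(\gamma)-\gamma)\Lambda^{-mk}=\partial(\gamma\Lambda^{-mk})-f(\gamma)\,\partial(\Lambda^{-mk}).$$
Applying this operator to $\Lambda^{mk}\psi_r$ and using Lemma \ref{lem:vectors} gives
$$r^{-C_0}\leq C_m'\,\theta_r^{-2m}\,r^{3g-mk}.$$
Thus $\theta_r=O(r^{-k/2+(3g+C_0)/2m}).$ It remains to choose $m$ with $(3g+C_0)/2m<\varepsilon.$
\end{proof}

\section{The AMU conjecture at composite levels}
\label{sec:proofs}

As in \cite{Det26}, we first reduce to closed surfaces. By the gluing formula of \cite{BHMV}, $\rho_r(\hat f)$ is the direct sum of the operators $\rho_{r,c}(f),$ each tensored with the identity of the spaces of the attached tori. These spaces are non-zero for every color, so $\rho_r(\hat f)$ and $\rho_r(f)$ have the same order. The hypotheses of our three theorems pass from $f$ to $\hat f.$ We may therefore assume that $f\in\Mod(\Sigma),$ where $\Sigma$ is closed of genus $G=g+n\geq2.$ The order of $\rho_r(f)$ is then that of $\Ad\rho_r(f).$

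\begin{proof}[Proof of Theorem \ref{thm:main}]
The hypothesis on $\delta$ says that $1+(6G-6)\delta<k/2.$ Choose $\varepsilon>0$ such that
$$\kappa:=(1+\varepsilon)\big(1+(6G-6)\delta\big)<\frac k2-\varepsilon.$$
Write $r=sp^a$ with $s=s(r)\leq r^\delta.$ By Proposition \ref{prop:congruence}(ii), $\Ad\rho_r(f)$ satisfies \eqref{eq:padic} with $D\leq C_Gr^{(6G-6)\delta}.$ In particular $(rD)^{1+\varepsilon}=O(r^\kappa).$ By Proposition \ref{prop:gap}, for large $r$ it has an eigenvalue $\mu$ with
$$0<|\mu-1|\leq r^{-k/2+\varepsilon}<c_\varepsilon(rD)^{-1-\varepsilon}.$$
Proposition \ref{prop:criterion} shows that it has infinite order.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main2}]
Let $r=p^a,$ and suppose that $\rho_r(f)$ has finite order $m.$ By Proposition \ref{prop:congruence} with $s=1,$ every eigenvalue $\mu$ of $\Ad\rho_r(f)$ satisfies $v(\mu-1)\geq1/2.$ If $\mu\neq1,$ it therefore has order $p^b$ with $p^{a-b}\geq1/2.$ As $p\geq3,$ this forces $b\leq a,$ so $m$ divides $r.$ For large $r,$ Proposition \ref{prop:gap} with $k=2$ gives $4/m\leq r^{-1+\varepsilon}.$
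\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main3}]
After replacing $f$ by a power, we may assume that it is unipotent on $H_1(\Sigma).$ The operator $\Ad\rho_s(f)$ is unitary in a suitable embedding, hence diagonalizable. So it has an eigenvalue $\nu$ which is not a root of unity. It preserves $R=T_s(K(\Sigma)),$ which is a finitely generated $\Z[\zeta_s]$-module by the proof of Proposition \ref{prop:congruence}. Hence $\nu$ is an algebraic integer.

By (T4), finitely many of the forms $T_s(b)\mapsto\langle b''bb'\rangle|_{A=-\zeta_s}$ embed $R$ in some $\Z[\zeta_s]^N.$ For all large primes $p,$ the map $R\otimes\F\to\F^N$ is still injective. Fix such a prime $p\nmid s,$ and let $r=sp^a.$ We use the notation $\cA$ and $\cB_0$ from the proof of Proposition \ref{prop:congruence}.

If $b\in\cA$ and $T_r(b)=0,$ then all the brackets $\langle b''bb'\rangle$ vanish at $A=-\zeta_r.$ Since $\zeta_r$ and $\zeta_s$ have the same image in $\F,$ the image of $b$ in $R\otimes\F$ is zero. Therefore $R\otimes\F$ is an equivariant quotient of $\cB_0\otimes\F.$ It follows that $v(\nu-\mu)>0$ for some eigenvalue $\mu$ of $\Ad\rho_r(f).$

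Suppose that $\rho_r(f)$ has finite order, and let $\mu'$ be the prime-to-$p$ part of $\mu.$ By Proposition \ref{prop:congruence}(i), every conjugate of $\mu'$ over $\Q(\zeta_r)$ is one of the $\omega_i.$ Cyclotomic fields of coprime conductors are linearly disjoint, so
$$[\Q(\zeta_s,\mu'):\Q(\zeta_s)]=[\Q(\zeta_r,\mu'):\Q(\zeta_r)]\leq C_Gs^{6G-6}.$$
Hence $(\mu')^e=1$ for an integer $e\geq1$ depending only on $s$ and $G.$ Then $v(\nu^e-1)>0,$ so $p$ divides the norm of the fixed non-zero algebraic integer $\nu^e-1.$ This happens for only finitely many primes $p.$
\end{proof}

\end{document}
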